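\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\euler}{\mathcal{E}}
\newcommand{\del}{\partial}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}

\title[Maximal subalgebras]{Maximal subalgebras of vector fields and the
Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Motivated by equivariant quantization, Boniver and Mathonet characterized the
finite dimensional graded subalgebras that are maximal in the Lie algebra of
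real or complex polynomial vector fields. Their proof rests on the
classification of the irreducible Lie algebras of infinite type. We give a
short proof of the full theorem that uses no classification. Its main step is
a comparison of two eigenvalues of the Casimir operator, in the manner of
Kostant. Only textbook facts on semisimple Lie algebras are assumed.
\end{abstract}
\maketitle

\section{Introduction}
The theorem studied in this note has its origin in equivariant quantization.
No linear bijection from symbols to differential operators on a manifold
commutes with all vector fields. For suitable density weights, however, there
is an essentially unique one that commutes with the projective, or with the
conformal, vector fields (\cite{lo,dlo}). These two algebras are maximal among
the proper subalgebras of polynomial vector fields, apart from the conformal
algebras of the plane (\cite{lo,bolec}). One is thus led to ask which other
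algebras have this property.

Kantor \cite{kan} and Post \cite{post} studied maximality within certain
classes of finite dimensional algebras. Boniver and Mathonet \cite{bm} found
the finite dimensional graded subalgebras that are maximal among \emph{all}
proper subalgebras. More recently, the projective case was proved again in
\cite{cpt}, and maximal graded subalgebras of Lie superalgebras of vector
fields were described in \cite{ls}.

The difficulty is to show that a subalgebra $M$, strictly larger than a
candidate $L$, contains every polynomial vector field. In \cite{bm}, structure
theorems of Kobayashi and Nagano (\cite{koba1,koba3}) show that $M$ is infinite
dimensional and simple. It is then located in Cartan's list of irreducible
algebras of infinite type (see \cite{gqs,koba3,wilson} for proofs), or in
Matsushima's real version of that list (\cite{matsu}).

We need neither list, and the dimension of $M$ plays no part. We regard $M$ as
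an $L$-module. The Casimir operator of $L$ shows that, modulo $L$, the
polynomial vector fields have only one line of lowest weight vectors. This
forces $M$ to contain all linear vector fields, and then the projective
algebra. The same argument, applied to the projective algebra, supplies the
remaining generators.

The eigenvalue comparison is Kostant's \cite{kos}, in its simplest instance
(see Remark~\ref{rem.kostant}). Ochiai \cite{och} and Yamaguchi \cite{yam} used
his theorem to compute prolongations of graded simple Lie algebras, and Casimir
operators also serve to construct equivariant quantizations (\cite{dlo,bm2}).
Our contribution is the observation that this comparison settles maximality.
We carry it out in full and do not appeal to Kostant's theorem.

Here is our notation. Let $E$ be a vector space of dimension $n\geq1$ over
$\K=\R$ or $\C$. We write $W$ for the Lie algebra of polynomial maps $E\to E$,
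with bracket
\[
[X,Y]=\del_XY-\del_YX,\qquad \del_X=\sum_jX^j\del_j .
\]
The Euler field $\euler=\sum_jx^j\del_j$ defines the grading
$W=\bigoplus_{p\geq-1}W_p$, where $\ad(\euler)$ acts by $p$ on the space $W_p$
of fields with homogeneous coefficients of degree $p+1$. A subspace $M$ is
stable under $\ad(\euler)$ exactly when it is \emph{graded}, that is, equal to
the sum of the spaces $M_p=M\cap W_p$.

We identify $W_{-1}$ with $E$ and $W_0$ with $\End(E)$ as vector spaces. Then
$\ad(u)=\del_u$ and $[A,u]=-Au$ for $u\in E$ and $A\in W_0$. In particular,
\emph{a field that commutes with $E$ is constant}. The \emph{projective
algebra} is the subalgebra
\[
P=W_{-1}\oplus W_0\oplus P_1,\qquad P_1=\{\xi\euler:\xi\in E^*\}.
\]

\begin{defi}
A proper subalgebra $L$ of $W$ is \emph{maximal} if the only subalgebras of $W$
that contain it are $L$ and $W$.
\end{defi}

\section{Main result}
\begin{defi}
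A \emph{complex structure} on a real representation is an endomorphism $J$ that
commutes with the action and satisfies $J^2=-\id$.
\end{defi}

\begin{thm}[Boniver and Mathonet \cite{bm}]\label{thm.main}
A graded subalgebra $L=L_{-1}\oplus\cdots\oplus L_k$ of $W$ is maximal if and
only if
\begin{enumerate}
\item[(i)] $L_{-1}=E$,
\item[(ii)] $L_0$ acts irreducibly on $L_{-1}$,
\item[(iii)] $L_1\neq0$,
\item[(iv)] in the case $\K=\R$, the $L_0$-module $L_{-1}$ has no complex
structure.
\end{enumerate}
\end{thm}

Section~\ref{sec.nec} shows that the conditions are necessary. In
Section~\ref{sec.simple}, we check that over $\C$ they make $L$ simple.
Section~\ref{sec.casimir} contains the Casimir argument. In
Section~\ref{sec.max}, we deduce that the conditions are sufficient, first over
$\C$ and then over $\R$.

\section{Necessity of the four conditions}\label{sec.nec}
As in \cite{bm}, we exhibit a larger proper subalgebra whenever a condition
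fails. Let $L$ be finite dimensional, graded and maximal. It then lies in no
proper subalgebra of infinite dimension. If $DX$ denotes the Jacobian of $X$,
homogeneity gives
\begin{equation}\label{eq.taylor}
\ad(u)^{p+1}X=(p+1)!\,X(u),\qquad \ad(u)^pX=p!\,DX(u)
\end{equation}
for $u\in E$ and $X\in W_p$, $p\geq0$.

\smallskip
\emph{Condition} (i). Put $F=L_{-1}$. By the first formula in
\eqref{eq.taylor}, $L$ lies in the subalgebra $\{X:X(F)\subset F\}$ of fields
tangent to $F$. If $F\neq E$, this subalgebra is proper. It is also infinite
dimensional, since it contains $\xi W$ for every linear form $\xi$ vanishing on
$F$. Hence $F=E$.

\smallskip
\emph{Conditions} (ii) \emph{and} (iv). Let $\fa$ be a proper Lie subalgebra of
$\End(E)$ containing $L_0$. Its Cartan prolongation
\[
W(\fa)=\{X\in W: DX(u)\in\fa\text{ for all }u\in E\}
\]
is a proper subalgebra of $W$, because
\[
D[X,Y]=\del_X(DY)-\del_Y(DX)+DY\circ DX-DX\circ DY .
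\]
It contains $L$, by (i) and the second formula in \eqref{eq.taylor}. It must
therefore be finite dimensional.

If $L_0$ stabilizes a subspace $F\neq0,E$, take for $\fa$ the stabilizer of
$F$. Then $W(\fa)$ contains all fields with values in $F$. If $\K=\R$ and $L_0$
commutes with a complex structure $J$, take for $\fa$ the commutant of $J$.
Then $W(\fa)$ contains all polynomial fields that are holomorphic for $J$. Both
cases give a contradiction.

\smallskip
\emph{Condition} (iii). A nonzero element of $L_p$, $p\geq1$, has a nonzero
derivative of order $p-1$, which lies in $L_1$ by (i). So $L_1=0$ would give
$L\subset W_{-1}\oplus W_0\subsetneq P\subsetneq W$.

\section{Simplicity of admissible algebras}\label{sec.simple}
Until further notice, $\K=\C$.

\begin{defi}
A finite dimensional graded subalgebra of $W$ is \emph{admissible} if it
satisfies (i), (ii) and (iii).
\end{defi}

For instance, $P$ is admissible. The next lemma is the graded case of a result
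of Kobayashi and Nagano \cite{koba1}. To prove it, recall that a finite
dimensional complex Lie algebra with no nonzero abelian ideal is a direct sum
of simple ideals, has a nondegenerate Killing form, and has only inner
derivations (\cite[\S5]{hum}).

\begin{lem}\label{lem.simple}
An admissible algebra $L$ is simple and contains $\euler$. Moreover,
\[
L=L_{-1}\oplus L_0\oplus L_1,\qquad \dim L_1=n,\qquad L_0=[L_{-1},L_1].
\]
\end{lem}

\begin{proof}
Let $I$ be a nonzero ideal. Being stable under differentiation, it contains a
nonzero constant field, hence all of $E$ by (ii). It then contains the nonzero
space $[E,L_1]$ of linear fields, which does not commute with $E$. Thus no
nonzero ideal is abelian, and any two of them have a nonzero intersection. So
$L$ is simple.

The derivation $\ad(\euler)$ of $L$ equals $\ad(e)$ for some $e\in L$. The
field $\euler-e$ commutes with $E$, so it is constant and $\euler\in L$. By
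invariance under $\ad(\euler)$, the Killing form puts $L_p$ in duality with
$L_{-p}$. This gives the first two equalities. The third holds because
$L_{-1}\oplus[L_{-1},L_1]\oplus L_1$ is an ideal.
\end{proof}

\section{Lowest weight vectors and the Casimir operator}\label{sec.casimir}
Let $L$ be admissible. Since $\ad(\euler)$ is diagonalizable, $\euler$ lies in
a Cartan subalgebra $\h$ of $L$, and $\h\subset L_0$. Call
$\beta(\euler)\in\{-1,0,1\}$ the \emph{degree} of a root $\beta$, and choose
the positive roots so as to include those of degree $1$. For $\beta>0$, let
$e_\beta$ and $f_\beta$ be root vectors for $\beta$ and $-\beta$ whose Killing
product is $1$. The $f_\beta$ with $\beta$ simple generate the sum of the
negative root spaces, and this sum contains $E$.

The algebra $L_0$ is the sum of $\h$ and of the root spaces of degree $0$. It
is therefore reductive, and its center is the common kernel in $\h$ of the
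simple roots of degree $0$. By (ii) and Schur's lemma, this center is
$\C\euler$. This has two consequences.
\begin{itemize}
\item Exactly one simple root has degree $1$. We call it $\alpha$.
\item The center acts on $W_p$ by scalars, so $W_p$ is a completely reducible
$L_0$-module, by Weyl's theorem (\cite[\S6.3]{hum}).
\end{itemize}

Let $\theta$ be the highest root, $\rho$ the half sum of the positive roots,
and $s$ the reflection in $\alpha$. We use the following facts
(\cite[\S\S10.2, 10.4]{hum}): $s\rho=\rho-\alpha$; $(\beta,\rho)>0$ for every
simple root $\beta$; and, if $\nu$ is a root or zero, then $|\nu|\leq|\theta|$
and $\theta-\nu$ is a sum of simple roots. For such a $\nu$, they give
\begin{equation}\label{eq.ineq}
|\theta+\rho|^2-|\nu+\rho|^2=|\theta|^2-|\nu|^2+2(\theta-\nu,\rho)>0
\quad\text{unless }\nu=\theta .
\end{equation}

If $(h_i)$ is an orthonormal basis of $\h$, the Casimir element of $L$ is
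\[
C=\sum_ih_i^2+\sum_{\beta>0}(e_\beta f_\beta+f_\beta e_\beta)
 =\sum_ih_i^2-\sum_{\beta>0}[e_\beta,f_\beta]+2\sum_{\beta>0}e_\beta f_\beta .
\]
It commutes with the action of $L$ on any module (\cite[\S22.1]{hum}). If a
vector $v$ has weight $\mu$ and is killed by all the $f_\beta$, the second
expression shows that
\begin{equation}\label{eq.casimir}
Cv=\bigl(|\mu-\rho|^2-|\rho|^2\bigr)v .
\end{equation}

\begin{lem}\label{lem.scalar}
On the whole of $W$, $C$ acts by the scalar $c=|\theta+\rho|^2-|\rho|^2$.
\end{lem}

\begin{proof}
The module $L$ is generated by $f_\theta$, so \eqref{eq.casimir} gives $C=c$ on
$L$, and in particular on $W_{-1}$. Assume that $C=c$ on $W_{p-1}$, with
$p\geq0$, and let $X\in W_p$. Since $C$ commutes with $\ad(\euler)$ and
$\ad(E)$, the field $(C-c)X$ lies in $W_p$ and commutes with $E$. It is
therefore zero.
\end{proof}

\begin{defi}
A field $X\in W\setminus L$ is \emph{primitive} if it is a weight vector for
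$\h$, if $[f_\alpha,X]\in L$, and if $[f_\beta,X]=0$ for every simple root
$\beta\neq\alpha$.
\end{defi}

\begin{lem}\label{lem.unique}
If $X$ and $X'$ are primitive, then $X'\in\C X+L$.
\end{lem}

\begin{proof}
We have $[f_\alpha,X]\neq0$. Otherwise $X$ would commute with all the
$f_\beta$, hence with $E$, and would lie in $E\subset L$. Let $\gamma$ be the
weight of $[f_\alpha,X]$. It is a root or zero, and so is $\nu=-s\gamma$.

The class of $X$ in $W/L$ is nonzero, has weight $\gamma+\alpha$, and is killed
by all the $f_\beta$. Comparing \eqref{eq.casimir} with
Lemma~\ref{lem.scalar}, we obtain
\[
|\theta+\rho|=|\gamma+\alpha-\rho|=|\gamma-s\rho|=|\nu+\rho| .
\]
By \eqref{eq.ineq}, $\nu=\theta$. Hence $[f_\alpha,X]$ spans the one
dimensional root space of $-s\theta$.

The same is true of $[f_\alpha,X']$. For a suitable $t\in\C$, the field $X'-tX$
therefore commutes with $f_\alpha$, and so with all the $f_\beta$. It is then
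constant and belongs to $L$.
\end{proof}

\begin{prop}\label{prop.key}
Let $L$ be admissible, and let $m\geq0$ be the least integer such that
$L_m\neq W_m$. Every subspace $M$ of $W$ such that $L\subsetneq M$ and
$[L,M]\subset M$ contains $W_{-1}\oplus\cdots\oplus W_m$.
\end{prop}

\begin{proof}
Since $\euler\in L$, the space $M$ is graded. Let $q$ be the least integer such
that $M_q\neq L_q$. Choose an $L_0$-stable complement of $L_q$ in $M_q$, and in
it a lowest weight vector $X$ for $L_0$. As
$[f_\alpha,X]\in M_{q-1}=L_{q-1}$, the field $X$ is primitive.

Suppose that $M_m\neq W_m$. Choose likewise a lowest weight vector $X'$ in an
$L_0$-stable complement of $M_m$ in $W_m$. As
$[f_\alpha,X']\in W_{m-1}=L_{m-1}$, it is primitive too. By
Lemma~\ref{lem.unique}, $X'\in\C X+L\subset M$, a contradiction. So
$W_m\subset M$, and the lower components already lie in $L$.
\end{proof}

\begin{rem}\label{rem.kostant}
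Sending $X$ to the cocycle $u\mapsto[u,X]$ identifies
$\{X\in W:[E,X]\subset L\}/L$ with $H^1(L_{-1},L)$. Lemma~\ref{lem.unique}
expresses the irreducibility of this $L_0$-module, which is a special case of
Kostant's theorem \cite{kos}. The use of \eqref{eq.ineq} is taken from his
proof.
\end{rem}

\section{Admissible algebras are maximal}\label{sec.max}
We first recall a classical set of generators of $W$.

\begin{lem}\label{lem.gen}
The algebra $W$ is generated by $W_{-1}\oplus W_0\oplus W_1$ if $n\geq2$, and
by $W_{-1}\oplus W_0\oplus W_1\oplus W_2$ if $n=1$.
\end{lem}

\begin{proof}
The fields $\xi^{p+1}v$, with $\xi\in E^*\setminus\{0\}$ and $v\in E$, span
$W_p$. Given $\xi$, choose $u\in E$ with $\xi(u)=1$. Then
\[
[\xi^2u,\xi^pv]=\xi^{p+1}\bigl(pv-2\xi(v)u\bigr).
\]
The map $v\mapsto pv-2\xi(v)u$ acts by $p$ on $\ker\xi$ and by $p-2$ on $u$.
Hence $W_p=[W_1,W_{p-1}]$ for $p\geq3$. For $p=2$, only $\xi^3u$ is missing. If
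$n\geq2$, take linear coordinates $x,y,\ldots$ with $x=\xi$ and $\del_x=u$.
The missing field is then
\[
x^3\del_x=[x^2\del_y,xy\del_x]+2[x^2\del_x,xy\del_y].\qedhere
\]
\end{proof}

We can now prove that the conditions of Theorem~\ref{thm.main} are sufficient.

\smallskip
\emph{The complex case.} Let $L$ be admissible and let $M\supsetneq L$ be a
subalgebra of $W$. By Proposition~\ref{prop.key}, $M$ contains $W_0$.

By Lemma~\ref{lem.simple}, $\euler$ is a sum of derivatives of elements of
$L_1$. As $\dv\euler=n\neq0$, some $Y\in L_1$ has nonzero divergence. Expanding
the brackets and using Euler's identity gives, for any quadratic field $Y$,
\[
\sum_{i,j}\bigl[x^i\del_j,[x^j\del_i,Y]\bigr]=(3n+2)Y-2(\dv Y)\euler .
\]
So $M$ contains the nonzero element $(\dv Y)\euler$ of $P_1$. Since $W_0$ acts
irreducibly on $P_1\cong E^*$, it follows that $P\subset M$.

This inclusion is strict. Indeed, if $M=P$, then Lemma~\ref{lem.simple} gives
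$L_1=P_1$ by dimension, and then $L_0=[E,P_1]=W_0$, so that $L=M$.

We may therefore apply Proposition~\ref{prop.key} with $P$ in place of $L$. For
$P$, we have $m=1$ if $n\geq2$, and $m=2$ if $n=1$. In both cases, $M$ contains
the generators of Lemma~\ref{lem.gen}. Thus $M=W$.

\smallskip
\emph{The real case.} Let $\K=\R$ and let $L$ satisfy (i)--(iv). Suppose that
$L_0$ stabilizes a complex subspace $F$ of $E\otimes\C$ other than $0$ and
$E\otimes\C$. The spaces $F\cap\overline F$ and $F+\overline F$ are
complexifications of stable subspaces of $E$, so (ii) gives
$E\otimes\C=F\oplus\overline F$. The map equal to $i$ on $F$ and to $-i$ on
$\overline F$ commutes with conjugation and with $L_0$. It restricts to a
complex structure on $E$, contrary to (iv).

Hence $L\otimes\C$ is an admissible subalgebra of $W\otimes\C$, the algebra of
polynomial vector fields on $E\otimes\C$. If $M\supsetneq L$ is a subalgebra of
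$W$, the complex case gives $M\otimes\C=W\otimes\C$, and so $M=W$.

This completes the proof of Theorem~\ref{thm.main}.

\end{document}
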